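\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1.3in, centering]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mt}{\tilde{\mathcal{M}}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pqr}{(\frac1p,\frac1q,\frac1r)}

\title[The Sharp Range of Sparse Bounds]{The Sharp Range of Sparse Bounds for the Bilinear Spherical Maximal Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to the boundary, the range of sparse bounds for the bilinear spherical maximal function in every dimension $d\geq1$, together with the range of $L^p$ improving estimates for its localized version. The previously known necessary conditions are not sufficient: one more condition appears in every dimension, and a second one in the plane. The main tool in $d\geq 2$ is a mixed norm estimate for spherical means, applied with different exponents to the two inputs.
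\end{abstract}

\maketitle

\section{Introduction}

This article concerns the bilinear spherical averages
\[
\A_t(f,g)(x)=\int_{S^{2d-1}}f(x-ty)g(x-tz)\,d\sigma(y,z),\qquad x\in\R^d,
\]
where $\sigma$ is normalized surface measure, and the full and localized maximal functions
\[
\M(f,g)=\sup_{t>0}\A_t(|f|,|g|),\qquad \Mt(f,g)=\sup_{1\leq t\leq2}|\A_t(f,g)|.
\]
Write $\av{f}_{Q,p}=(|Q|^{-1}\int_Q|f|^p)^{1/p}$. A family $\mathcal S$ of cubes is sparse if its members $Q$ contain pairwise disjoint sets $E_Q$ whose measures are at least a fixed fraction of $|Q|$. We say that $\M$ has a $(p,q,r')$ sparse bound if for all bounded, compactly supported $f,g,h$ there is a sparse family $\mathcal S$ such that
\begin{equation}\label{sparse}
|\langle\M(f,g),h\rangle|\lesssim\sum_{Q\in\mathcal S}|Q|\av f_{Q,p}\av g_{Q,q}\av h_{Q,r'},
\end{equation}
with all constants independent of the functions. Our aim is to find the exponents for which this happens. Only the case $\frac1r<\frac1p+\frac1q$ has content, since otherwise an increasing sequence of cubes makes the right hand side infinite.

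For the linear spherical maximal function, Lacey \cite{Lacey} showed that the sparse range is dictated by the $L^p$ improving estimates of Schlag and Sogge \cite{SS}. His method was carried over to bilinear averages by Roncal, Shrivastava and Shuin \cite{RSS} and by Palsson and Sovine \cite{PS}. For the operators above and $d\geq2$, Jeong and Lee \cite{JL} proved by slicing the sphere that $\Mt:L^p\times L^q\to L^r$ when
\begin{equation}\label{old}
\frac1r<\frac1p+\frac1q<\min\Big\{\frac{2d-1}d,\ 1+\frac dr,\ \frac1r+\frac{2(d-1)}d\Big\}.
\end{equation}
The main theorem of Borges, Foster, Ou, Pipher and Zhou \cite{BFOPZ} is that \eqref{sparse} holds in the range \eqref{old} if $r>1$. This is also the range in the recent multi-scale theory of Cao, Du and Yabuta \cite{CDY}. The first two entries of the minimum are necessary, whereas a Knapp example in \cite{BFOPZ} gives only $\frac{2d}{d+1}+\frac{d-1}{(d+1)r}$ in place of the third. Bhojak, Choudhary, Shrivastava and Shuin \cite[Theorem 1.5]{BCSS} narrowed this gap for $\Mt$: they replace the third entry by $\frac{2d-1}{2d+1}(2+\frac1r)$, subject to two further constraints (but see Remark \ref{rem:plane}). The survey \cite{Borges} gives a broader account.

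We close the gap. For $d\geq1$, let $\PP(d)$ be the set of triples $\pqr$ with $1<p,q<\infty$ and $0<\frac1r<\frac1p+\frac1q$ that satisfy
\begin{gather}
\frac1p+\frac1q<\min\Big\{\frac{2d-1}d,\ 1+\frac dr,\ \frac{2d}{d+1}+\frac{d-1}{(d+1)r}\Big\},\label{c1}\\
d\Big(\frac1p+\frac1q\Big)+\max\Big\{\frac1p,\frac1q\Big\}<2d-1+\frac dr,\label{c2}\\
4\Big(\frac1p+\frac1q\Big)+\max\Big\{\frac1p,\frac1q\Big\}<5+\frac5r\qquad\text{if }d=2,\label{c3}\\
p,q>2\qquad\text{if }d=1.\label{c4}
\end{gather}

\begin{thm}\label{thm:main}
Let $d\geq1$, $1<p,q,r<\infty$ and $\frac1r<\frac1p+\frac1q$. If $\pqr\in\PP(d)$, then $\M$ has a $(p,q,r')$ sparse bound. If $\pqr$ is outside the closure of $\PP(d)$, then it does not.
\end{thm}

The same region governs the single scale problem. Let $\tau_yg=g(\cdot-y)$.

\begin{thm}\label{thm:local}
Let $d\geq1$, $1<p,q<\infty$ and $0<r<\infty$. If $\pqr\in\PP(d)$, then
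\begin{equation}\label{improving}
\|\Mt(f,g)\|_r\lesssim\|f\|_p\|g\|_q,
\end{equation}
and, when $d\geq2$, there is $\eta>0$ such that
\begin{equation}\label{continuity}
\|\Mt(f,g-\tau_yg)\|_r\lesssim|y|^\eta\|f\|_p\|g\|_q,\qquad|y|\leq1.
\end{equation}
Both estimates fail outside the closure of $\PP(d)$.
\end{thm}

We make no claim about the boundary of $\PP(d)$. For every $d\geq2$ the region contains \eqref{old}, and it contains exponents not covered by \cite{BCSS}. Here are two sample comparisons, with $p=q$.
\[
\begin{array}{c|ccc}
 &\text{\cite{JL,BFOPZ}}&\text{\cite{BCSS}}&\text{Theorems \ref{thm:main} and \ref{thm:local}}\\ \hline
d=2,\ r=7/2&p>14/9&p>35/24&p>7/5\\
d=3,\ r=5&p>30/23&p>14/11&p>5/4
\end{array}
\]
If $d\geq3$ and $p=q$, then \eqref{c2} follows from \eqref{c1}, so the necessary conditions of \cite{BFOPZ} give the right answer in that case. They do not in general, and the sharp range cannot be described in terms of $\frac1p+\frac1q$ and $\frac1r$ alone.

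In dimension $d=1$, the sparse bounds of \cite{BFOPZ} are for the lacunary operator, and the full operator is left open there. The H\"older type bounds for $\M$ with $p,q>2$ are due to Christ and Zhou \cite{CZ} and to Dosidis and Ramos \cite{DR}. Wei \cite{Wei} recently proved translation continuity estimates for $\Mt$ on the line. Our argument for $d=1$ is elementary and uses no continuity estimate.

\begin{rem}\label{rem:plane}
In its arXiv version, \cite[Theorem 1.5]{BCSS} is stated for all $d\geq2$. For $d=2$ its hypotheses allow $p=q=\frac{25}{16}$ and $r=\frac{20}3$, where the left side of \eqref{c3} is $5.76$ and the right side is $5.75$. By the second example in Section \ref{sec:sharp}, the planar case of that statement therefore needs an additional restriction. No result of \cite{BCSS} is used below.
\end{rem}

\subsection*{Novelty of the proof}
As a function of $t^2$, the average $\A_t(f,g)(x)$ is a one dimensional convolution of the spherical means of $f$ and $g$. This is a form of the slicing identity of \cite{JL}, and the idea of estimating it by Lebesgue norms of the two means in the radius comes from \cite{BCSS}. We split the convolution into frequencies $\lambda$ before estimating it, so that both inputs are forced to oscillate.

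The delicate part of the sphere is where one input, say $g$, is averaged at a small radius $\epsilon$. There we must multiply a wave of frequency $\lambda$ by a wave of frequency $\lambda\epsilon$ on a cube of side $\epsilon$. We choose a direction along which both waves propagate, regard it as time, and place the two waves in different Strichartz spaces. This device is borrowed from the bilinear eigenfunction and quasimode estimates of Burq, G\'erard and Tzvetkov \cite{BGT} and of Guo, Han and Tacy \cite{GHT}. The extreme case $\epsilon=\lambda^{-1/2}$ is also the source of the new conditions \eqref{c2} and \eqref{c3}. The passage from one scale to all scales follows the Calder\'on--Zygmund scheme of \cite{Lacey,RSS,PS,BFOPZ}; we include a short complete version.

\subsection*{Plan of the article}
Section \ref{sec:cont} contains the single scale estimates for $d\geq2$, and Section \ref{sec:d1} those for $d=1$. In Section \ref{sec:red} the sparse bound is reduced to one lemma, which is proved in Section \ref{sec:proof}. The negative halves of both theorems are in Section \ref{sec:sharp}.

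\subsection*{Notation and a first reduction}
Inputs are bounded, compactly supported Borel functions unless stated otherwise. Both marginals of $\sigma$ on $\R^d$ are absolutely continuous, so $\A_t(f,g)(x)$ is continuous in $t$ and is unaffected by changes of $f,g$ on null sets. For a dyadic cube $Q$ of side $\ell(Q)$, put
\[
M_Q(f,g)=\one_Q\sup_{\ell(Q)/2\leq t\leq\ell(Q)}|\A_t(f,g)|.
\]
This depends only on the values of $f$ and $g$ in $3Q$. As in \cite{BFOPZ}, the shape of the region lets us dispense with the hypothesis $p,q\leq r$.

\begin{lem}\label{lem:raise}
If $\pqr\in\PP(d)$ and $r_0=\max\{p,q,r\}$, then $(\frac1p,\frac1q,\frac1{r_0})\in\PP(d)$.
\end{lem}

\begin{proof}
We may assume $p\leq q=r_0$. Clearly $\frac1q<\frac1p+\frac1q<1+\frac dq$. Conditions \eqref{c2} and \eqref{c3} become $\frac{d+1}p<2d-1$ and $\frac5p<5+\frac1q$, which hold because $p>1$, and $p>2$ if $d=1$. The last part of \eqref{c1} becomes $\frac{d-1}p+2(\frac1p+\frac1q)<2d$. Its left side is less than $d+3-\frac2d$, which is at most $2d$ since $(d-1)(d-2)\geq0$.
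\end{proof}

\section{Continuity estimates in $d\geq2$}\label{sec:cont}

Throughout this section $d\geq2$. We prove the following localized estimates.

\begin{prop}\label{prop:cont}
Let $\pqr\in\PP(d)$ and $r>1$. There is $\eta>0$ such that the following hold for every dyadic cube $Q$.
\begin{itemize}
\item[(i)] $\av{M_Q(f,g)}_{Q,r}\lesssim\av f_{3Q,p}\av g_{3Q,q}$.
\item[(ii)] If $k\geq1$ and one of $f,g$ has integral zero on every dyadic cube of side $2^{-k}\ell(Q)$, then the right side of \textup{(i)} may be multiplied by $2^{-\eta k}$.
\item[(iii)] If $|y|\leq\ell(Q)$, then $\av{M_Q(f,g-\tau_yg)}_{Q,r}\lesssim(|y|/\ell(Q))^\eta\av f_{5Q,p}\av g_{5Q,q}$.
\end{itemize}
\end{prop}

This implies \eqref{improving} and \eqref{continuity} on all of $\PP(d)$. Indeed, apply (i) or (iii) on the dyadic cubes of side $2$ with the exponent $r_0$ of Lemma \ref{lem:raise}, and lower $r_0$ to $r$ on each cube by H\"older's inequality. One can then sum over the cubes, because $\ell^p\cdot\ell^q\subset\ell^r$ when $\frac1r\leq\frac1p+\frac1q$.

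\subsection{Decomposition of the operator}
Let $A_\rho f(x)=\int_{S^{d-1}}f(x-\rho\omega)\,d\sigma(\omega)$, and define a function on $\R$ by
\[
R_xf(u)=u^{(d-2)/2}A_{\sqrt u}f(x)\quad(u>0),\qquad R_xf(u)=0\quad(u\leq0).
\]
Polar coordinates give
\begin{equation}\label{polar}
\int_\R\Phi(u)R_xf(u)\,du=C_d\int_{\R^d}\Phi(|y|^2)f(x-y)\,dy,
\end{equation}
where $C_d$ denotes a dimensional constant that may change from line to line. In the coordinates $(\sqrt s\,\omega,\sqrt{1-s}\,\omega')$, the measure on $S^{2d-1}$ is $C_d(s(1-s))^{(d-2)/2}ds\,d\sigma(\omega)d\sigma(\omega')$. Hence
\[
\A_t(f,g)(x)=C_d\,t^{2-2d}(R_xf*R_xg)(t^2).
\]

Fix an even $\phi\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$, and let $\chi=\phi-\phi(2\,\cdot)$. Fix $\beta\in C_c^\infty((\frac14,8))$ equal to $1$ on $[\frac12,4]$, and let $\gamma=(1-\beta/2)\phi(\cdot/4)$. If $u_1,u_2\geq0$ and $1\leq u_1+u_2\leq4$, then
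\[
\beta(u_1)\gamma(u_2)+\gamma(u_1)\beta(u_2)=1-(1-\beta(u_1))(1-\beta(u_2))=1.
\]
Define $\psi_j$ on $\R$ by $\hat\psi_0=\phi$ and $\hat\psi_j=\chi(2^{-j}\cdot)$ for $j\geq1$, and set
\[
T_j(f,g)(x)=\|\psi_j*(\beta R_xf)*(\gamma R_xg)\|_{L^\infty(\R)}.
\]
The function $(\beta R_xf)*(\gamma R_xg)$ is continuous and compactly supported, and the partial sums of $\sum\psi_j$ form an approximate identity. Therefore
\begin{equation}\label{decomp}
\Mt(f,g)\lesssim\sum_{j\geq0}\big(T_j(f,g)+T_j(g,f)\big).
\end{equation}

From now on we use the coordinates
\[
a=1-\frac1p,\qquad b=1-\frac1q,\qquad c=\frac1r.
\]
Let $Q_*=[0,2)^d$. For $(a,b,c)\in[0,1]^3$, let $N_j(a,b,c)$ be the best constant in the inequality $\|T_j(f,g)\|_{L^r(Q_*)}\leq N_j\|f\|_p\|g\|_q$ for $f,g$ supported in $7Q_*$.

\begin{prop}\label{prop:decay}
If $\pqr\in\PP(d)$ and $r>1$, then $N_j(a,b,c)\lesssim2^{-\eta_0j}$ for some $\eta_0>0$.
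\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:cont} assuming Proposition \ref{prop:decay}]
By scaling and translation take $Q=Q_*$. We may assume that $f,g$ are supported in $3Q_*$ for (i) and (ii), and in $5Q_*$ for (iii). This preserves the hypothesis of (ii). Since $\PP(d)$ is symmetric in $p$ and $q$, Proposition \ref{prop:decay} applies to both terms of \eqref{decomp}, and (i) follows. By \eqref{polar},
\[
T_j(f,g)(x)=C_d\sup_{u\in\R}\Big|\iint f(x-y)g(x-z)\beta(|y|^2)\gamma(|z|^2)\psi_j(u-|y|^2-|z|^2)\,dy\,dz\Big|,
\]
and the kernel has gradient $O(4^j)$. In case (ii), subtracting the value of the kernel at the center of each small cube gives
\[
T_j(f,g)+T_j(g,f)\lesssim4^j\delta\|f\|_1\|g\|_1\lesssim4^j\delta\|f\|_p\|g\|_q,\qquad\delta=2^{-k}.
\]
In case (iii), moving the translation onto the kernel gives the same bound for the pair $(f,g-\tau_yg)$, with $\delta=|y|$. It remains to note that $\sum_j\min\{2^{-\eta_0j},4^j\delta\}\lesssim\delta^{\eta_0/(2+\eta_0)}$.
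\end{proof}

\subsection{Mixed norm estimates for spherical means}
For $1\leq q\leq2$ put
\[
H_qg(x)=\Big(\int_0^\infty|A_\rho g(x)|^q\rho^{d-1}\,d\rho\Big)^{1/q}.
\]
If $\zeta$ is bounded and supported in $[-8,8]$, then for every $x$
\begin{equation}\label{trivial}
\|\zeta R_xg\|_{L^q(\R)}\lesssim H_qg(x)\lesssim\|g\|_q.
\end{equation}
The first inequality follows from the substitution $u=\rho^2$, since $(d-2)q+1\geq d-1$. The second is Jensen's inequality.

For a unit vector $e$ and $w=(w_1,w_2)\in[0,1]^2$, define
\[
\|F\|_{e,w}=\Big\|\,\|F(se+x')\|_{L^{1/w_2}(x'\in e^\perp)}\Big\|_{L^{1/w_1}(s\in\R)},\qquad[w]=w_1+(d-1)w_2.
\]
Thus $\|F\|_{e,(c,c)}=\|F\|_r$, and $\|\one_Q\|_{e,w}\lesssim\ell(Q)^{[w]}$ for every cube $Q$. Given $0\leq b\leq\frac12$, call $w$ \emph{$b$-admissible} if
\[
w_1\leq b\qquad\text{and}\qquad2w_1+(d-1)w_2\leq(d-1)b.
\]
Call $w$ \emph{strictly $b$-admissible} if it is $\theta$ times a $b$-admissible pair for some $0<\theta<1$.

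\begin{lem}\label{lem:strichartz}
Let $1\leq q\leq2$, $b=1-\frac1q$, and let $w$ be strictly $b$-admissible. Let $m$ be smooth and supported in $\{\frac12\leq|\xi|\leq2,\ |\xi\cdot e|\geq\frac12|\xi|\}$. Then
\[
\|H_q(m(D/\nu)g)\|_{e,w}\lesssim\nu^{-[w]}\|g\|_q\qquad\text{for all }\nu>0.
\]
\end{lem}

\begin{proof}
By scaling take $\nu=1$. If $q=1$, then $w=0$ and the claim follows from \eqref{trivial}.

Let $q=2$. The average over rotations of $y\mapsto g(x+y)$ is $y\mapsto A_{|y|}g(x)$. The Fourier transform commutes with rotations, so Plancherel's theorem gives
\[
H_2g(x)^2=C_d\int_0^\infty\Big|\int_{S^{d-1}}e^{i\rho x\cdot\omega}\hat g(\rho\omega)\,d\sigma(\omega)\Big|^2\rho^{d-1}\,d\rho.
\]
We apply this to $m(D)g$, for which only $\frac12\leq\rho\leq2$ contributes. Since $w_1,w_2\leq\frac12$, Minkowski's inequality reduces matters to the bound
\begin{equation}\label{extension}
\Big\|\int_{|\omega\cdot e|\geq1/2}e^{ix\cdot\omega}\varphi(\omega)\,d\sigma(\omega)\Big\|_{e,w}\lesssim\|\varphi\|_{L^2(\sigma)}.
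\end{equation}
This is a non-endpoint Strichartz estimate, and we recall its standard proof. Each of the two caps is a graph over $e^\perp$, so it suffices to treat
\[
U(s)\varphi(x')=\int_{e^\perp}e^{i(x'\cdot\xi'\pm s\sqrt{1-|\xi'|^2})}\vartheta(\xi')\varphi(\xi')\,d\xi',\qquad\vartheta\in C_c^\infty(\{|\xi'|<1\}).
\]
The operator $U(s)U(s')^*$ is uniformly bounded on $L^2$. By stationary phase, its $L^1\to L^\infty$ norm is $O((1+|s-s'|)^{-(d-1)/2})$. So its $L^{1/(1-w_2)}\to L^{1/w_2}$ norm is $O(K(s-s'))$, where $K(s)=(1+|s|)^{-(d-1)(1/2-w_2)}$. Strict admissibility gives $2w_1\leq1$ and $K\in L^{1/(2w_1)}(\R)$. By Young's inequality, convolution with $K$ maps $L^{1/(1-w_1)}$ to $L^{1/w_1}$, and \eqref{extension} follows by the $TT^*$ argument.

If $1<q<2$, then $w/(2b)$ is strictly $\frac12$-admissible. Apply the Riesz--Thorin theorem for mixed norms \cite{BP} to the linear map $g\mapsto A_\rho(m(D)g)(se+x')$, giving weight $1-2b$ to the case $q=1$ and weight $2b$ to the case $q=2$ with the pair $w/(2b)$.
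\end{proof}

Write $\chi(|\xi|)=\sum_\kappa m_\kappa(\xi)$ as a finite sum of smooth functions, where $m_\kappa$ is supported in $\{\frac12\leq|\xi|\leq2,\ |\xi/|\xi|-\omega_\kappa|\leq\frac1{10}\}$ for some unit vector $\omega_\kappa$. Lemma \ref{lem:strichartz} applies to $m_\kappa$ whenever $|e\cdot\omega_\kappa|\geq1/\sqrt2$. Fix also $\Psi$ with $\hat\Psi\in C_c^\infty(\{\frac14<|\tau|<4\})$ and $\hat\Psi=1$ on the support of $\chi$, and let $\Psi_\lambda=\lambda\Psi(\lambda\,\cdot)$. The next lemma uses the fact that frequency $\lambda$ in the variable $u\sim\epsilon^2$ only sees spatial frequencies $\gtrsim\lambda\epsilon$.

\begin{lem}\label{lem:wave}
Let $q,b,w$ be as in Lemma \ref{lem:strichartz}, and let $\lambda,\epsilon>0$ satisfy $\mu:=\lambda\epsilon^2\geq1$. Let $\zeta$ be smooth and supported in $[\frac14,8]$; if $\mu=1$, it may be any bounded function supported in $[-8,8]$. Given $g$ and a cube $Q$ with $\ell(Q)\leq3\epsilon$, there are functions $G_\kappa\geq0$ such that
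\[
\|\Psi_\lambda*(\zeta(\epsilon^{-2}\cdot)R_xg)\|_{L^q(\R)}\lesssim\epsilon^{(d-2)b}\sum_\kappa G_\kappa(x)\qquad\text{for }x\in Q,
\]
and
\[
\|G_\kappa\|_{e,w}\lesssim(\lambda\epsilon)^{-[w]}\|g\|_q\qquad\text{whenever }|e\cdot\omega_\kappa|\geq1/\sqrt2.
\]
The constants depend on $\zeta$ only through a $C^N$ norm, with $N=N(d)$, and only through $\|\zeta\|_\infty$ if $\mu=1$.
\end{lem}

\begin{proof}
With $g_\epsilon=g(\epsilon\,\cdot)$ we have $R_xg(\epsilon^2u)=\epsilon^{d-2}R_{x/\epsilon}g_\epsilon(u)$. So if $\tilde G_\kappa$ works for $g_\epsilon$ and the parameters $(\mu,1)$, then $G_\kappa=\epsilon^{d/q}\tilde G_\kappa(\cdot/\epsilon)$ works for $g$ and $(\lambda,\epsilon)$. We may thus assume $\epsilon=1$ and $\lambda=\mu$.

If $\mu=1$ or $w=0$, take $G_\kappa=\|g\|_q\one_Q$ and use \eqref{trivial}. Otherwise let $\nu_n=2^{n-4}\mu$, and write
\[
g=g_0+\sum_{n\geq0}\sum_\kappa m_\kappa(D/\nu_n)g,\qquad g_0=\phi(2|D|/\nu_0)g,
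\]
with convergence in $L^q$. The function $\hat g_0$ is supported in $|\xi|\leq\mu/16$, and $\|\hat g_0\|_1\lesssim\mu^d\|g\|_q$ by the Hausdorff--Young inequality. By \eqref{polar},
\[
\Psi_\mu*(\zeta R_xg_0)(u)=C_d\int e^{ix\cdot\xi}\hat g_0(\xi)k(\xi,u)\,d\xi,
\]
where
\begin{align*}
k(\xi,u)&=\int e^{-iz\cdot\xi}\zeta(|z|^2)\Psi_\mu(u-|z|^2)\,dz\\
&=\frac1{2\pi}\int\hat\Psi(\tau/\mu)e^{i\tau u}\int e^{-i(z\cdot\xi+\tau|z|^2)}\zeta(|z|^2)\,dz\,d\tau.
\end{align*}
On the relevant supports $|\xi+2\tau z|\geq\frac\mu4-\frac\mu{16}$, so integration by parts in $z$ gives $k=O(\mu^{-N})$ for every $N$. For $|u|\geq16$ the first formula gives $k=O(\mu(\mu|u|)^{-N})$. Hence $|k|\lesssim\mu^{-2d}(1+|u|)^{-2}$, and
\[
\|\Psi_\mu*(\zeta R_xg_0)\|_{L^q(\R)}\lesssim\mu^{-d}\|g\|_q.
\]
Using \eqref{trivial} for the other terms, we obtain the pointwise bound with
\[
G_\kappa=\mu^{-d}\|g\|_q\one_Q+\sum_{n\geq0}H_q(m_\kappa(D/\nu_n)g).
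\]
The norm bound follows from Lemma \ref{lem:strichartz}, because $0<[w]\leq d$.
\end{proof}

\subsection{The bilinear estimate}

\begin{prop}\label{prop:bilinear}
Let $a,b,c\in[0,\frac12]$. Let $v$ be $a$-admissible and $w$ be $b$-admissible, with $v_i+w_i\leq c$ for $i=1,2$. Put
\[
X=a+b+[v]+[w]-1,\qquad Y=2a+db+dc+[v]-2.
\]
Then for every $\delta>0$ and $j\geq1$,
\[
\|T_j(f,g)\|_r\lesssim_\delta2^{j(\delta-\min\{X,Y/2\})}\|f\|_p\|g\|_q.
\]
\end{prop}

\begin{proof}
Multiplying $v$ and $w$ by a number slightly less than $1$ changes $X$ and $Y$ by as little as we please. We may therefore assume that both pairs are strictly admissible.

Write $\gamma=\sum_{l=-3}^j\gamma_l$, where $\gamma_l=\gamma\chi(2^l\cdot)$ for $l<j$ and $\gamma_j=\gamma\phi(2^j\cdot)$. Let $T_{j,l}$ be defined as $T_j$ is, with $\gamma_l$ in place of $\gamma$. Fix $l$, and set $\lambda=2^j$ and $\epsilon=2^{-l/2}$. Since $\psi_j=\psi_j*\Psi_\lambda*\Psi_\lambda$ and $\|\psi_j\|_{1/(a+b)}\sim\lambda^{1-a-b}$, Young's inequality gives
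\[
T_{j,l}(f,g)(x)\lesssim\lambda^{1-a-b}\,\|\Psi_\lambda*(\beta R_xf)\|_{L^p(\R)}\,\|\Psi_\lambda*(\gamma_lR_xg)\|_{L^q(\R)}.
\]

Let $Q$ be a cube of side $\epsilon$. For $x\in Q$ we may replace $g$ by $g\one_{5Q}$, because $\gamma_l(u)=0$ for $u>2\epsilon^2$. Apply Lemma \ref{lem:wave} to $f$ with the parameters $(\lambda,1)$ and the pair $v$, and to $g\one_{5Q}$ with the parameters $(\lambda,\epsilon)$ and the pair $w$. In the second application $\zeta=\gamma_l(\epsilon^2\cdot)\one_{(0,\infty)}$. This is uniformly smooth and supported in $[\frac12,2]$ when $l<j$, while $\mu=1$ when $l=j$. We obtain functions $F_\kappa$, $G_{\kappa'}$ with
\[
T_{j,l}(f,g)\lesssim\lambda^{1-a-b}\epsilon^{(d-2)b}\sum_{\kappa,\kappa'}F_\kappa G_{\kappa'}\qquad\text{on }Q.
\]
Given $\kappa,\kappa'$, let $e$ be the unit vector in the direction of the longer of $\omega_\kappa\pm\omega_{\kappa'}$. Then $|e\cdot\omega_\kappa|=|e\cdot\omega_{\kappa'}|\geq1/\sqrt2$, and H\"older's inequality gives
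\begin{align*}
\|F_\kappa G_{\kappa'}\|_{L^r(Q)}&\leq\|F_\kappa\|_{e,v}\,\|G_{\kappa'}\|_{e,w}\,\|\one_Q\|_{e,(c,c)-v-w}\\
&\lesssim\lambda^{-[v]}(\lambda\epsilon)^{-[w]}\epsilon^{dc-[v]-[w]}\|f\|_p\|g\|_{L^q(5Q)}.
\end{align*}
Collecting the powers,
\[
\|T_{j,l}(f,g)\|_{L^r(Q)}\lesssim(\lambda\epsilon^2)^{-X}\epsilon^Y\|f\|_p\|g\|_{L^q(5Q)}=2^{-(j-l)X-lY/2}\|f\|_p\|g\|_{L^q(5Q)}.
\]
Since $q\leq2\leq r$, we can take the $\ell^r$ norm over a tiling of $\R^d$ by such cubes. Summing over the $j+4$ values of $l$ finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:decay}}
Each $N_j$ is finite, since the kernel of $T_j$ is bounded. Let $\Gamma$ be the set of points of $[0,1]^3$ at which $N_j\lesssim_\delta2^{j\delta}$ for every $\delta>0$. Linearizing the supremum in $u$ and applying the bilinear Riesz--Thorin theorem shows that $\log N_j$ is convex, so $\Gamma$ is convex. By H\"older's inequality, increasing a coordinate of a point of $\Gamma$ within $[0,1]$ keeps it in $\Gamma$.

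Let $\Pi$ be the set of $(a,b,c)\in[0,1]^3$ with $a+b\geq\frac1d$ and
\begin{align}
a+b+dc&\geq1,\tag{L1}\label{L1}\\
(d+1)(a+b)+(d-1)c&\geq2,\tag{L2}\label{L2}\\
d(a+b+c)+\min\{a,b\}&\geq2,\tag{L3}\label{L3}\\
4(a+b)+5c+\min\{a,b\}&\geq4\qquad\text{if }d=2.\tag{L4}\label{L4}
\end{align}
These are the non-strict forms of \eqref{c1}--\eqref{c3}. We first show that $\Pi\subset\Gamma$.

\medskip
\noindent\emph{Step 1: the vertices.} Consider the points
\begin{gather*}
V_1=(0,1,0),\qquad V_3=\Big(0,\frac1d,\frac1d\Big)\qquad(d\geq2),\\
V_2=\Big(0,\frac1{d-1},\frac{d-2}{d(d-1)}\Big),\qquad V_4=\frac{(2,\,d-1,\,d-1)}{d^2+1}\qquad(d\geq3),\\
V_5=\Big(\frac38,\frac38,\frac18\Big),\qquad V_6=\Big(\frac27,\frac27,\frac27\Big)\qquad(d=2),
\end{gather*}
and let $V_i'$ be $V_i$ with its first two coordinates exchanged. We have
\[
T_j(f,g)(x)\leq\|\psi_j\|_1\|\beta R_xf\|_1\|\gamma R_xg\|_\infty\lesssim\|f\|_1\|g\|_\infty,
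\]
and likewise $T_j(f,g)\lesssim\|f\|_\infty\|g\|_1$. Thus $V_1,V_1'\in\Gamma$. The other points belong to $\Gamma$ by Proposition \ref{prop:bilinear}, with the following choices.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc|cc}
(a,b,c)&v&w&X&Y\\ \hline
V_2&(0,0)&(c,c)&0&0\\
V_2'&(c,c)&(0,0)&0&0\\
V_3&(0,0)&(0,\frac1d)&0&0\\
V_3'&(0,\frac1d)&(0,0)&0&\frac1d\\
V_4,\ V_4'&(c,c)-w&(b,\frac{d-3}{d-1}b)&0&0\\
V_5&(\frac18,\frac18)&(0,0)&0&0\\
V_6&(0,\frac27)&(\frac17,0)&0&0
\end{array}
\]
For $V_2$ and $V_2'$, admissibility amounts to $c\leq\frac1{d-1}$ and $(d+1)(d-2)\leq d(d-1)$. At both $V_4$ and $V_4'$ one has
\[
b\leq c\leq a+b,\qquad(d+1)c=(d-1)(a+b),\qquad a+b+dc=1.
\]
Hence $0\leq v_1\leq a$, $v_2\geq0$, $2w_1+(d-1)w_2=(d-1)b$ and $2v_1+(d-1)v_2=(d-1)a$. Moreover $[w]=(d-2)b$ and $[v]=dc-(d-2)b$, which gives $X=Y=0$. The remaining rows are checked by substitution.

\medskip
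\noindent\emph{Step 2: the faces.} Let $(a,b,c)\in\Pi$. If $a+b\geq1$, this point dominates the point $(a,1-a,0)$ of the segment $V_1V_1'$, so it lies in $\Gamma$. Otherwise $(a,b)$ lies in the trapezoid $\{a,b\geq0,\ \frac1d\leq a+b\leq1\}$. This trapezoid is tiled by the projections of the following polygons; see Figure \ref{fig}.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
\text{equality in}&d\geq3&d=2\\ \hline
\eqref{L1}&V_1V_2V_4V_4'V_2'V_1'&V_1V_5V_1'\\
\eqref{L2}&V_3V_4V_4'V_3'&V_3V_6V_3'\\
\eqref{L3}&V_2V_3V_4,\quad V_2'V_3'V_4'&V_1V_3V_6,\quad V_1'V_3'V_6\\
\eqref{L4}&&V_1V_5V_6,\quad V_1'V_5V_6
\end{array}
\]
For $d\geq3$ this holds because $0<a\leq b$ at $V_4$, and the values of $a+b$ at $V_3,V_4,V_2,V_1$ are $\frac1d<\frac{d+1}{d^2+1}<\frac1{d-1}<1$. For $d=2$ the values at $V_3,V_6,V_5,V_1$ are $\frac12<\frac47<\frac34<1$.

The vertices of each polygon give equality in the indicated condition. That condition is affine over the polygon, since each triangle in the last two rows lies on one side of $a=b$. Write $(a,b)$ as a convex combination of the projected vertices of its tile. The same combination of the vertices themselves is a point $(a,b,c_0)\in\Gamma$ at which equality holds. As $c$ has a positive coefficient in each condition, $c\geq c_0$. Thus $(a,b,c)\in\Gamma$.

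\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=4.4,font=\scriptsize]
\fill[blue!10] (0,1)--(0,.34)--(.34,0)--(1,0)--cycle;
\draw[->] (0,0)--(1.12,0) node[right]{$a$};
\draw[->] (0,0)--(0,1.1) node[above]{$b$};
\draw (0,1) node[left]{$V_1$}--(1,0) node[below]{$V_1'$};
\draw (0,.68) node[left]{$V_2$}--(.18,.33) node[above right]{$V_4$}--(.33,.18) node[above right]{$V_4'$}--(.68,0) node[below]{$V_2'$};
\draw (.18,.33)--(0,.34) node[left]{$V_3$}--(.34,0) node[below]{$V_3'$}--(.33,.18);
\node at (.42,.42){L1};\node at (.21,.21){L2};
\node at (.06,.43){L3};\node at (.44,.055){L3};
\node at (.8,.8){$d\geq3$};
\end{tikzpicture}\quad
\begin{tikzpicture}[scale=4.4,font=\scriptsize]
\fill[blue!10] (0,1)--(0,.28)--(.28,0)--(1,0)--cycle;
\draw[->] (0,0)--(1.12,0) node[right]{$a$};
\draw[->] (0,0)--(0,1.1) node[above]{$b$};
\draw (0,1) node[left]{$V_1$}--(1,0) node[below]{$V_1'$};
\draw (0,1)--(.39,.39)--(1,0) (0,1)--(.25,.25)--(1,0) (.25,.25)--(.39,.39);
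\draw (.25,.25)--(0,.28) node[left]{$V_3$}--(.28,0) node[below]{$V_3'$}--cycle;
\node at (.435,.425){$V_5$};\node at (.335,.265){$V_6$};
\node at (.36,.55){L1};\node at (.19,.19){L2};
\node at (.08,.45){L3};\node at (.45,.08){L3};
\node at (.245,.48){L4};\node at (.49,.245){L4};
\node at (.8,.8){$d=2$};
\end{tikzpicture}
\caption{The lower faces of $\Pi$ projected to the $(a,b)$ plane, not to scale. When $d=3$, the points $V_4$ and $V_4'$ coincide.}
\label{fig}
\end{figure}

\medskip
\noindent\emph{Step 3: decay.} At $V_0=(\frac12,\frac12,\frac12)$ take $v=(0,\frac12)$ and $w=(0,0)$. Then $X=\frac{d-1}2$ and $Y=\frac{3(d-1)}2$, so $N_j(V_0)\lesssim2^{-j/4}$. A point satisfying the hypotheses of Proposition \ref{prop:decay} is interior to $\Pi$. It can therefore be written as $\theta V_0+(1-\theta)Z$ with $Z\in\Pi\subset\Gamma$ and $0<\theta<1$. Convexity of $\log N_j$ gives $N_j(a,b,c)\lesssim2^{-\theta j/8}$. \qed

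\section{The $d=1$ case}\label{sec:d1}

On the line, a pointwise bound takes the place of the continuity estimate. Fix $\pqr\in\PP(1)$ with $p,q\leq r$. Let $I(x,s)=[x-s,x+s]$ and
\[
W_sg(x)=\sum_{l\geq0}2^{-l(1-2/p)}\av g_{I(x,2^{-l}s),q},\qquad W_s'f(x)=\sum_{l\geq0}2^{-l(1-2/q)}\av f_{I(x,2^{-l}s),p}.
\]

\begin{prop}\label{prop:d1}
Let $Q$ be a dyadic interval of length $s$. Then
\begin{equation}\label{d1point}
M_Q(f,g)\lesssim\av f_{3Q,p}\,W_sg+\av g_{3Q,q}\,W_s'f,
\end{equation}
and
\begin{equation}\label{d1norm}
\av{W_sg}_{Q,r}\lesssim\av g_{3Q,q},\qquad\av{W_s'f}_{Q,r}\lesssim\av f_{3Q,p}.
\end{equation}
\end{prop}

\begin{proof}
Let $x\in Q$ and $s/2\leq t\leq s$. For $l\geq0$ let $\Sigma_l$ be the set of $(y,z)\in S^1$ with $|z|\leq|y|$ and $2^{-l-1}<|z|\leq2^{-l}$. It consists of four arcs, on each of which $d\sigma\sim|dz|\sim2^l|dy|$. Hence $\sigma(\Sigma_l)\lesssim2^{-l}$ and
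\[
\int_{\Sigma_l}|f(x-ty)|^p\,d\sigma\lesssim2^l\av f_{3Q,p}^p,\qquad\int_{\Sigma_l}|g(x-tz)|^q\,d\sigma\lesssim2^{-l}\av g_{I(x,2^{-l}s),q}^q.
\]
Since $\frac1p+\frac1q<1$, H\"older's inequality bounds the contribution of $\Sigma_l$ to $\A_t(f,g)(x)$ by a constant times $2^{-l(1-2/p)}\av f_{3Q,p}\av g_{I(x,2^{-l}s),q}$. The part of the circle where $|y|\leq|z|$ is symmetric, and \eqref{d1point} follows.

By Young's inequality applied to $|g|^q\one_{3Q}$, the $L^r$ average over $Q$ of $x\mapsto\av g_{I(x,2^{-l}s),q}$ is $O(2^{l(1/q-1/r)}\av g_{3Q,q})$. Condition \eqref{c2} gives $\frac1q-\frac1r<1-\frac2p$, so we can sum in $l$. The bound for $W_s'f$ is symmetric.
\end{proof}

In particular, part (i) of Proposition \ref{prop:cont} holds for $d=1$ when $p,q\leq r$. By the argument following that proposition, \eqref{improving} holds on all of $\PP(1)$.

\section{Reduction to a stopped maximal operator}\label{sec:red}

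Let $d\geq1$ and $\pqr\in\PP(d)$ with $r>1$. Increasing $r$ only decreases the right side of \eqref{sparse}, so by Lemma \ref{lem:raise} we may assume $p,q\leq r$. We may also assume $f,g,h\geq0$.

Given a dyadic cube $Q_0$, let $\E(Q_0)$ be the family of maximal dyadic cubes $P\subset Q_0$ such that
\[
\av f_{3P,p}>C_0\av f_{3Q_0,p}\qquad\text{or}\qquad\av g_{3P,q}>C_0\av g_{3Q_0,q}.
\]
By the weak $(1,1)$ bound for the Hardy--Littlewood maximal function, we can fix $C_0=C_0(d)>1$ so that $\sum_{P\in\E(Q_0)}|P|\leq\frac12|Q_0|$. Let $\G(Q_0)$ consist of the dyadic subcubes of $Q_0$ that are contained in no member of $\E(Q_0)$.

\begin{lem}\label{lem:key}
If $\pqr\in\PP(d)$ and $p,q\leq r$, then
\[
\Big\langle\sup_{Q\in\G(Q_0)}M_Q(f,g)\Big\rangle_{Q_0,r}\lesssim\av f_{3Q_0,p}\av g_{3Q_0,q}.
\]
\end{lem}

Let us deduce \eqref{sparse} from the lemma. Put $J(Q_0)=\int h\sup_{Q\subset Q_0}M_Q(f,g)$, the supremum being over dyadic cubes. The lemma and H\"older's inequality give
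\[
J(Q_0)\leq C|3Q_0|\av f_{3Q_0,p}\av g_{3Q_0,q}\av h_{3Q_0,r'}+\sum_{P\in\E(Q_0)}J(P).
\]
Iterate this inequality. After $n$ steps the remainder is at most $2^{-n}|Q_0|\|f\|_\infty\|g\|_\infty\|h\|_\infty$, which tends to zero. The triples $3P$ of the cubes that occur form a sparse family, because the sets $P\setminus\bigcup\E(P)$ are disjoint and have measure at least $\frac12|P|$.

Finally, suppose that $f,g,h$ are supported in $B(0,R)$. Then $\A_t(f,g)=0$ on $B(0,R)$ for $t>3R$. If $2^N>3R$, it follows that $\langle\M(f,g),h\rangle$ is the sum of $J(Q_0)$ over the $2^d$ disjoint dyadic cubes of side $2^N$ with a corner at the origin. This gives \eqref{sparse}.

\section{Proof of Theorem \ref{thm:main}: the sparse bound}\label{sec:proof}

It remains to prove Lemma \ref{lem:key}. We may assume that $f,g$ are supported in $3Q_0$ and that $\av f_{3Q_0,p}=\av g_{3Q_0,q}=1$. Write $\G=\G(Q_0)$ and $\E=\E(Q_0)$. Then
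\begin{equation}\label{stop}
\av f_{3Q,p}\leq C_0\quad\text{and}\quad\av g_{3Q,q}\leq C_0\qquad\text{for }Q\in\G.
\end{equation}
Also $Q_0\in\G$, and every dyadic cube between a member of $\G$ and $Q_0$ belongs to $\G$.

\begin{proof}[Proof of Lemma \ref{lem:key} for $d\geq2$]
Among the dyadic cubes $L\subset3Q_0$ with $\ell(L)\leq\ell(Q_0)$ and $\av f_{L,p}>3^dC_0$, let $\mathcal B$ be the family of maximal ones. We claim that
\begin{equation}\label{small}
L\in\mathcal B,\quad Q\in\G,\quad L\cap3Q\neq\emptyset\qquad\Longrightarrow\qquad\ell(L)<\ell(Q).
\end{equation}
If not, the ancestor $Q'$ of $Q$ with $\ell(Q')=\ell(L)$ belongs to $\G$ and satisfies $L\subset3Q'$. Then \eqref{stop} gives $\av f_{L,p}\leq3^dC_0$, a contradiction. Taking $Q=Q_0$ in \eqref{small} and using maximality, we see that $\av f_{L,p}\lesssim1$ for all $L\in\mathcal B$.

Let $f_L$ be the mean of $f$ over $L$. For $Q\in\G$ and $k\geq1$, set
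\[
f_Q^0=f-\sum_{L\in\mathcal B}(f-f_L)\one_L,\qquad f_Q^k=\sum_{L\in\mathcal B:\ \ell(L)=2^{-k}\ell(Q)}(f-f_L)\one_L.
\]
By \eqref{small}, $f=\sum_{k\geq0}f_Q^k$ on $3Q$, with bounded pointwise convergence. We have $\|f_Q^0\|_\infty\lesssim1$, and $\av{f_Q^k}_{3Q,p}\lesssim1$ for all $k\geq0$. For fixed $k\geq1$, each $L$ contributes to $f_Q^k\one_{3Q}$ for at most $3^d$ cubes $Q$. Since $r\geq p$, it follows that
\begin{equation}\label{packing}
\sum_{Q\in\G}|Q|\av{f_Q^k}_{3Q,p}^r\lesssim\sum_{Q\in\G}|Q|\av{f_Q^k}_{3Q,p}^p\lesssim\sum_{L\in\mathcal B}\int_Lf^p\lesssim|Q_0|\qquad(k\geq1).
\end{equation}
Decompose $g$ in the same way, with $q$ in place of $p$. Then
\[
\sup_{Q\in\G}M_Q(f,g)\leq\sum_{k,n\geq0}S_{k,n},\qquad S_{k,n}=\sup_{Q\in\G}M_Q(f_Q^k,g_Q^n).
\]
The term $S_{0,0}$ is bounded by a constant. If $\max\{k,n\}\geq1$, Proposition \ref{prop:cont}(ii) gives
\[
\|S_{k,n}\|_r^r\lesssim2^{-\eta r\max\{k,n\}}\sum_{Q\in\G}|Q|\av{f_Q^k}_{3Q,p}^r\av{g_Q^n}_{3Q,q}^r\lesssim2^{-\eta r\max\{k,n\}}|Q_0|.
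\]
In the last step we used \eqref{packing}, or its analogue for $g$, on a factor with nonzero index, and bounded the other factor by a constant. Summing the $L^r$ norms over $k$ and $n$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key} for $d=1$]
Let $x\in Q\in\G$. By \eqref{d1point} and \eqref{stop},
\[
M_Q(f,g)(x)\lesssim W_{\ell(Q)}g(x)+W'_{\ell(Q)}f(x).
\]
Let $Q^{(l)}$ be the dyadic interval of length $2^{-l}\ell(Q)$ containing $x$, so that $I(x,2^{-l}\ell(Q))\subset3Q^{(l)}$. By \eqref{stop}, the terms of $W_{\ell(Q)}g(x)$ with $Q^{(l)}\in\G$ have sum $O(1)$. If there are other terms, then $x$ lies in some $P\in\E$ with $P\subset Q$, and these are the terms with $Q^{(l)}\subset P$. Their sum is at most $W_{\ell(P)}g(x)$. The same applies to $f$, so
\[
\sup_{Q\in\G}M_Q(f,g)\lesssim\one_{Q_0}+\sum_{P\in\E}\one_P\big(W_{\ell(P)}g+W'_{\ell(P)}f\big).
\]
The parent of each $P\in\E$ belongs to $\G$, whence $\av f_{3P,p}+\av g_{3P,q}\lesssim1$. The intervals $P$ are disjoint, and \eqref{d1norm} completes the proof.
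\end{proof}

\section{Sharpness of the bounds}\label{sec:sharp}

Every example below consists of sets $E,F,G\subset\{|x|\leq3\}$ and a number $\Lambda$, depending on a small parameter $\epsilon$, such that
\begin{equation}\label{config}
\operatorname{dist}(E,F)\geq\tfrac12,\qquad\Mt(\one_F,\one_G)\gtrsim\Lambda\quad\text{on }E.
\end{equation}

\begin{prop}\label{prop:examples}
Let $d\geq1$, $1<p,q<\infty$ and $0<r<\infty$. Suppose that whenever \eqref{config} holds,
\begin{equation}\label{test}
\Lambda|E|^{1/r}\lesssim\min\big\{|F|^{1/p}|G|^{1/q},\ |F|^{1/q}|G|^{1/p}\big\}.
\end{equation}
Then \eqref{c1}--\eqref{c4} hold with non-strict inequalities.
\end{prop}

\begin{proof}
By symmetry assume $p\leq q$. We write $C$ for a large constant.

The first example gives \eqref{c2}. With $x=(x',x_d)\in\R^{d-1}\times\R$, take
\[
E=B(0,\epsilon),\qquad F=\{x:|x'|\leq2\epsilon,\ |x_d-\tfrac32|\leq C\epsilon^2\},\qquad G=B(0,2\epsilon).
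\]
For $x\in E$ choose $t=\frac32-x_d$. The set of $(y,z)\in S^{2d-1}$ with $|y'|,|z|\leq\epsilon/2$ and $y_d<0$ has measure $\sim\epsilon^{2d-1}$. On it $y_d=-1+O(\epsilon^2)$, so $x-ty\in F$ and $x-tz\in G$. Thus $\Lambda=\epsilon^{2d-1}$, and \eqref{test} yields
\[
\epsilon^{2d-1+d/r}\lesssim\epsilon^{(d+1)/p+d/q}.
\]
Letting $\epsilon\to0$ gives the claim.

The second example gives \eqref{c3}. Let $d=2$, keep $G=B(0,2\epsilon)$, and take
\[
E=\{x:|x_1|\leq\epsilon^{3/2},\ |x_2|\leq\epsilon/2\},\qquad F=\{x:\big||x|-\tfrac32\big|\leq C\epsilon^2,\ |x_1|\leq C\epsilon^{1/2}\}.
\]
Then $|E|\sim|F|\sim\epsilon^{5/2}$. Parametrize $S^3$ by $z$ and $\theta$, where $y=-\sqrt{1-|z|^2}\,\omega$ and $\omega=(\sin\theta,\cos\theta)$. In these coordinates $d\sigma$ is a constant multiple of $dz\,d\theta$, so the set where $|z|\leq\epsilon/2$ and $|\theta|\leq\epsilon^{1/2}$ has measure $\sim\epsilon^{5/2}$. For $x\in E$ choose $t=\frac32-x_2$. On this set $x-tz\in G$, the first coordinate of $x-ty$ is $O(\epsilon^{1/2})$, and
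\[
|x-ty|=t+x\cdot\omega+O(\epsilon^2)=\tfrac32+x_1\sin\theta+x_2(\cos\theta-1)+O(\epsilon^2)=\tfrac32+O(\epsilon^2).
\]
So $x-ty\in F$. Thus $\Lambda=\epsilon^{5/2}$, and \eqref{test} yields
\[
\epsilon^{\frac52+\frac5{2r}}\lesssim\epsilon^{\frac5{2p}+\frac2q},\qquad\text{that is,}\qquad\frac5p+\frac4q\leq5+\frac5r.
\]

The third example is the familiar obstruction to $p<2$ on the line; compare \cite{CZ,DR}. Take $E=[1,2]$, $F=[0,C\epsilon^2]$, $G=[0,3]$ and $t=x$. The arc $|z|\leq\epsilon$, $y>0$ gives $\Lambda=\epsilon$. So $\epsilon\lesssim\epsilon^{2/p}$ and $p\geq2$. This proves \eqref{c4}, and with it \eqref{c1} for $d=1$.

For $d\geq2$, the examples for \eqref{c1} are known. In \cite[Proposition 3.3]{JL} and \cite[Section 6.1]{BFOPZ}, sets satisfying \eqref{config} are constructed with the following sizes, up to constants.
\[
\begin{array}{l|ccc}
F\text{ and }G&|F|\sim|G|&|E|&\Lambda\\ \hline
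\text{balls}&\epsilon^d&1&\epsilon^{2d-1}\\
\text{spherical shells}&\epsilon&\epsilon^d&\epsilon\\
\text{Knapp plates}&\epsilon^{d+1}&\epsilon^{d-1}&\epsilon^{2d}
\end{array}
\]
Inserted in \eqref{test}, they give the three entries of the minimum in \eqref{c1}.
\end{proof}

\subsection{Sharpness of the range for sparse bounds}
Suppose that $\frac1r<\frac1p+\frac1q$ and that $\M$ has a $(p,q,r')$ sparse bound. Apply it to $\one_F,\one_G,\one_E$, with the sets as in \eqref{config}. A cube that contributes to the sparse form meets both $E$ and $F$, so its side is $\gtrsim1$. By sparseness, only $O(1)$ such cubes have side in a given range $[2^n,2^{n+1})$. Hence
\[
\Lambda|E|\lesssim\sum_{2^n\gtrsim1}2^{nd(\frac1r-\frac1p-\frac1q)}|F|^{1/p}|G|^{1/q}|E|^{1/r'}\lesssim|F|^{1/p}|G|^{1/q}|E|^{1/r'}.
\]
Since $\M$ is symmetric in its inputs, \eqref{test} holds. By Proposition \ref{prop:examples}, $\pqr$ lies in the closure of $\PP(d)$. This completes the proof of Theorem \ref{thm:main}.

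\subsection{Sharpness of the range for single scale estimates}
Clearly \eqref{improving} implies \eqref{test}. So does \eqref{continuity}: if $f,g$ are supported in $\{|x|\leq3\}$ and $|y|=1$, then $\Mt(f,\tau_{10y}g)=0$, and therefore
\[
\Mt(f,g)\leq\sum_{n=0}^9\Mt(f,\tau_{ny}g-\tau_y\tau_{ny}g).
\]
Either estimate also forces $\frac1r\leq\frac1p+\frac1q$. To see this, test it on the sum of $N$ widely separated translates of a pair $(f,g)$ for which its left side is nonzero; this gives $N^{1/r}\lesssim N^{1/p+1/q}$. Together with Proposition \ref{prop:examples}, this completes the proof of Theorem \ref{thm:local}.

\end{document}
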